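\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Hyperreflexivity of convolution operators]{Hyperreflexivity of convolution operators on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact group and let $1<p<\infty$, $p\ne2$. We prove that the algebra $CV_p(G)$ of convolution operators on $L^p(G)$ is hyperreflexive, with a constant independent of $G$ and $p$. This removes the amenability assumption from a theorem of Samei and Soltani Farsani. If $G$ is not compact, then every weak* closed subspace of $CV_p(G)$, and in particular the algebra of pseudomeasures, is hyperreflexive with constant at most $3$. From a vector-valued form of this result we deduce that the commutant of an arbitrary group of surjective linear isometries of $\ell^p$ is hyperreflexive, again with an absolute constant.
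\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $E$ be a complex Banach space and let $\cS$ be a closed linear subspace of the algebra $\cB(E)$ of bounded operators on $E$. For $T\in\cB(E)$, put
\[
r(T,\cS)=\sup_{\|x\|\le1}\ \inf_{S\in\cS}\|Tx-Sx\|.
\]
Clearly $r(T,\cS)\le\dist(T,\cS)$. The space $\cS$ is \emph{reflexive} if $r(T,\cS)=0$ implies $T\in\cS$. It is \emph{hyperreflexive with constant at most $C$} if $\dist(T,\cS)\le C\,r(T,\cS)$ for every $T$. The latter notion originates in Arveson's distance formula for nest algebras \cite{Ar}. By the Hahn--Banach theorem,
\begin{equation}\label{HB}
r(T,\cS)=\sup\bigl\{|\langle Tx,y\rangle| : \|x\|\le1,\ \|y\|\le1,\ \langle Sx,y\rangle=0\ \ \forall S\in\cS\bigr\},
\end{equation}
where $x\in E$ and $y\in E^*$.

Now let $G$ be a locally compact group with modular function $\Delta$, and let $1<p<\infty$. The left and right regular representations on $L^p(G)$ are given by
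\[
\lambda(s)f(t)=f(s^{-1}t),\qquad \rho(s)f(t)=\Delta(s)^{1/p}f(ts).
\]
The algebra $CV_p(G)$ of \emph{convolution operators} is the commutant of $\rho(G)$. It contains the algebra $PM_p(G)$ of \emph{pseudomeasures}, which is the weak* closed linear span of $\lambda(G)$. See \cite{DS,He} for background on both.

Is $CV_p(G)$ always hyperreflexive? In other words, is there a constant $C$ such that
\begin{equation}\label{CV}
\dist(T,CV_p(G))\le C\,r(T,CV_p(G))\quad\forall T\in\cB(L^p(G))\,?
\end{equation}
One can ask the same about the commutant $\Gamma'$ of any group $\Gamma$ of surjective linear isometries of a space $\ell^p(\Omega)$. The inequality in question is then
\begin{equation}\label{ISO}
\dist(T,\Gamma')\le C\,r(T,\Gamma')\quad\forall T\in\cB(\ell^p(\Omega)).
\end{equation}

For $p=2$ these are questions about von Neumann algebras. Christensen \cite{Ch} treated commutants of $C^*$-algebras having a cyclic vector. The validity of \eqref{ISO} for all groups of unitaries is equivalent to a positive solution of Kadison's similarity problem \cite{Ch,Ki}, and it is obtained, with a universal constant, in the recent preprint \cite{OAI}. We will not use these results.

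For $p\neq2$, the closest earlier work is that of Samei and Soltani Farsani \cite{SS}. They showed that $CV_p(G)$ is reflexive for every $G$, and that \eqref{CV} holds with $C=288\pi(1+\sqrt2)$ if $G$ is amenable. Their proof bounds the commutators of $T$ with translations by means of a quantitative form of the zero product property $\mathbb{B}$ of group algebras (see also \cite{ABEV,AEGV,AEV}), and then uses amenability to pass from commutators to the distance. The second step can fail for free groups (Remark \ref{free}). As far as we know, \eqref{CV} has remained open for non-amenable groups.

The purpose of this paper is to prove both \eqref{CV} and \eqref{ISO} for all $p\ne2$, with absolute constants and with no restriction on the group.

Section \ref{s2} deals with \eqref{CV}. We show that if $G$ is not compact, then every weak* closed subspace of $CV_p(G)$ is hyperreflexive with constant at most $3$, and that this remains true for functions with values in a reflexive space (Theorem \ref{main}). A short separate argument gives the constant $50$ for compact groups. Hence $CV_p(G)$ and $PM_p(G)$ are hyperreflexive for every $G$ (Corollary \ref{all}). The general scheme is borrowed from the theory of dual algebras on Hilbert space. We verify an $L^p$-analogue of property $X_{0,1}$ of Bercovici, Foias and Pearcy \cite{BFP}, correct approximate solutions by Brown's iteration \cite{Br}, and arrive at the constant $3$ as Bercovici does in \cite{Be}. The main work lies in the first of these steps, for which we construct approximate creation and annihilation operators out of translations.

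In Section \ref{s3} we use the vector-valued theorem to prove \eqref{ISO} with $C=104$ (Theorem \ref{second}).

\section{Inequality \eqref{CV}}\label{s2}

In this section $1<p<\infty$, $1/p+1/q=1$, $X$ is a reflexive complex Banach space, and $G$ is a locally compact group with identity $e$. The left Haar measure of a set $A\subset G$ is denoted by $|A|$. We abbreviate
\[
L^p=L^p(G,X),\qquad L^q=L^q(G,X^*),\qquad \langle f,h\rangle=\int_G\langle f(t),h(t)\rangle\,dt.
\]
The group acts isometrically and strongly continuously on these spaces by
\[
(sf)(t)=\Delta(s)^{1/p}f(ts),\qquad (sh)(t)=\Delta(s)^{1/q}h(ts),
\]
and $\langle sf,sh\rangle=\langle f,h\rangle$. We extend both actions linearly to finite formal sums $w=\sum c_s s$, and we write $\check w=\sum c_s s^{-1}$.

Let $CV_p(G,X)$ be the algebra of all operators on $L^p$ that commute with this action. It is weak* closed in $\cB(L^p)=(L^p\widehat\otimes L^q)^*$, and so it is the dual of a quotient $Q$ of the projective tensor product $L^p\widehat\otimes L^q$. The class of $f\otimes h$ in $Q$ is denoted by $[f,h]$. Thus $[f,h]$ is the functional $S\mapsto\langle Sf,h\rangle$ on $CV_p(G,X)$, and
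\begin{equation}\label{bal}
\|[f,h]\|\le\|f\|\|h\|,\qquad [wf,h]=[f,\check wh].
\end{equation}

We will say that $(G,p,X)$ has the \emph{displacement property} if the following holds. Given $f\in L^p$, $h\in L^q$, finite sets $\cF\subset L^p$ and $\cH\subset L^q$, a compact set $K\subset G$, and $\varepsilon>0$, there exist compactly supported $F\in L^p$ and $H\in L^q$ which vanish on $K$ and satisfy
\begin{gather*}
\|F\|\le\|f\|,\qquad \|H\|\le\|h\|,\qquad \|[F,H]-[f,h]\|<\varepsilon,\\
\|[f',H]\|<\varepsilon,\qquad\|[F,h']\|<\varepsilon\qquad\forall f'\in\cF,\ \forall h'\in\cH.
\end{gather*}

When verifying this property we may assume, by homogeneity and density, that $f\in\cF$, $h\in\cH$, that $K$ is a symmetric neighbourhood of $e$, and that all members of $\cF$ and $\cH$ are continuous, are supported in $K$, and have norm at most $1$. These assumptions will be in force in the proofs of Lemmas \ref{nonIN}, \ref{FC} and \ref{ICC}, where we also put $D=K^2$. If $u$ is supported in $K$, then $su$ is supported in $Ks^{-1}$. Hence, for $u$ and $v$ supported in $K$,
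\begin{equation}\label{disj}
s^{-1}s'\notin D\ \implies\ su\text{ and }s'v\text{ have disjoint supports},
\end{equation}
and $su$ vanishes on $K$ whenever $s\notin D$.

Recall that $G$ is an \emph{IN-group} if it has a compact neighbourhood of $e$ which is invariant under conjugation. We begin with the groups that do not have one.

\begin{lemma}\label{nonIN}
If $G$ is not an IN-group, then $(G,p,X)$ has the displacement property.
\end{lemma}

\begin{proof}
We first recall why
\begin{equation}\label{inf}
\inf_{t\in G}|D\cap tDt^{-1}|=0.
\end{equation}
Suppose that the infimum is $c>0$. Then $\Delta$ is bounded, so $G$ is unimodular. Let $\xi$ be the element of least norm in the closed convex hull of the indicator functions of the sets $tDt^{-1}$ in $L^2(G)$. It is nonnegative and invariant under conjugation, and $\int_D\xi\ge c$. The function $u(s)=\langle\lambda(s)\xi,\xi\rangle$ is then continuous, invariant under conjugation, positive at $e$, and vanishes at infinity. Thus $\{s:u(s)\ge u(e)/2\}$ is a compact invariant neighbourhood of $e$, a contradiction.

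Choose a compact neighbourhood $U\subset K$ of $e$ such that $\|s^{-1}v-v\|\le\varepsilon/2$ for all $s\in U$ and all members $v$ of $\cF$ and $\cH$. Fix $t\in G$, and put $\theta=|D\cap tDt^{-1}|/|U|$. By \eqref{bal},
\[
\|[f',th]\|\le\frac\varepsilon2+\|k\|\quad\forall f'\in\cF,\qquad\text{where }k=\frac1{|U|}\int_U sth\,ds .
\]
For $y\in G$, the value $(sth)(y)$ is zero unless $yst\in K$. If $s_0,s\in U$ both satisfy this condition, then $s_0^{-1}s\in D\cap tDt^{-1}$. Hence the set of such $s$ has measure at most $\theta|U|$, and H\"older's inequality gives
\[
\|k(y)\|^q\le\theta^{q/p}\,\frac1{|U|}\int_U\|(sth)(y)\|^q\,ds .
\]
Integrating over $y$, we get $\|k\|\le\theta^{1/p}$. Symmetrically, $\|[tf,h']\|\le\varepsilon/2+\theta^{1/q}$ for $h'\in\cH$.

By \eqref{inf} we can make $\theta$ as small as we please. Since $D$ is compact, the sets $tDt^{-1}$ with $t\in D$ contain a common neighbourhood of $e$, and so $t\notin D$ once $\theta$ is small enough. As $[tf,th]=[f,h]$, we can take $F=tf$ and $H=th$.
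\end{proof}

For IN-groups we will use long sums of translates. Their overlaps are controlled by the next lemma.

\begin{lemma}\label{count}
Let $k\ge0$, and let $(h_{i,\alpha})$ be a family of $N$ continuous functions in the unit ball of $L^q$, indexed by pairs in which $i$ is an integer and $\alpha$ is a set (or a word) consisting of $k$ integers. Suppose that $h_{i,\alpha}$ and $h_{j,\beta}$ have disjoint supports in each of the following cases:
\begin{enumerate}
\item[(a)] $i=j$ and $\alpha\ne\beta$;
\item[(b)] $i\ne j$, $i\notin\beta$, and $j\notin\alpha$.
\end{enumerate}
Then $\|\sum h_{i,\alpha}\|\le(2k+1)N^{1/q}$.
\end{lemma}

\begin{proof}
Suppose that a point lies in $M$ of the supports. By (a), the corresponding pairs have distinct first entries. By (b), for any two of these pairs, the first entry of one occurs in the second entry of the other. There are at most $kM$ such occurrences. Hence $M(M-1)/2\le kM$, that is, $M\le2k+1$. It follows that
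\[
\Bigl\|\sum h_{i,\alpha}(t)\Bigr\|^q\le(2k+1)^q\sum\|h_{i,\alpha}(t)\|^q\quad\forall t\in G,
\]
and it remains to integrate.
\end{proof}

Let $B$ denote the set of elements of $G$ whose conjugacy class is relatively compact. It is a normal subgroup. If $G$ is an IN-group, then $G$ is unimodular and $B$ is open, hence also closed.

\begin{lemma}\label{FC}
Suppose that:
\begin{enumerate}
\item[(a)] $G$ is an IN-group;
\item[(b)] $B$ is not compact;
\item[(c)] $p<2$.
\end{enumerate}
Then $(G,p,X)$ has the displacement property.
\end{lemma}

\begin{proof}
Fix $n\ge1$, and put $\eta=n^{-2}2^{-n}$. For $x=(x_1,\dots,x_m)\in B^m$ and $\alpha\subset\{1,\dots,m\}$, let $x_\alpha$ be the product of the $x_i$ with $i\in\alpha$, the indices decreasing from left to right, and let $x_\emptyset=e$. Call $x$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $x_\alpha^{-1}x_\beta\notin D$ whenever $\alpha\ne\beta$;
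\item[(A2)] $x_\alpha^{-1}x_ix_j^{-1}x_\beta\notin D$ whenever $i\ne j$ and $i,j\notin\alpha\cup\beta$;
\item[(A3)] $\|x_ix_\alpha u-x_{\alpha\cup\{i\}}u\|<\eta$ whenever $i\notin\alpha$ and $u\in\{f,h\}$.
\end{enumerate}

We claim that there are admissible tuples of every length. For $m=1$, any $x_1\in B\setminus D$ will do. Let $x^0\in B^m$ be admissible. By continuity, $x^0$ has an open neighbourhood $O$ in $B^m$ such that every $x\in O$ is admissible and, for all $x,y\in O$,
\begin{equation}\label{xy}
x_\alpha^{-1}y_iy_j^{-1}x_\beta\notin D,\qquad \|y_ix_\alpha u-x_{\alpha\cup\{i\}}u\|<\eta,
\end{equation}
with indices as in (A2) and (A3), respectively. We may assume that $O\subset\prod_i x_i^0V$, where $V$ is a compact invariant neighbourhood of $e$. Then the coordinatewise conjugates $tOt^{-1}$, $t\in G$, all lie in one compact subset of $G^m$, and they all have the same positive Haar measure.

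There is a compact set $L\subset G$ such that $at^{\pm1}b\notin D$ whenever $t\notin L$ and $a,b$ are products of at most $2m+2$ factors of the form $x_i^{\pm1}$ with $x\in O$. By (b), there is an infinite sequence $(t_k)$ in $B$ with $t_k^{-1}t_l\notin L$ for $k<l$. The sets $t_kOt_k^{-1}$ cannot be pairwise disjoint. Consequently, there exist $t\in B\setminus L$ and $x,y\in O$ such that
\[
y_i=t^{-1}x_it\quad(i=1,\dots,m).
\]
Put $x_{m+1}=t$. The instances of (A1) and (A2) in which $m+1$ occurs exactly once hold because $t\notin L$. If $m+1$ occurs twice, then it belongs to both $\alpha$ and $\beta$. Writing $\alpha_0$ and $\beta_0$ for these sets with $m+1$ removed, we see that the expressions in (A1) and (A2) equal $x_{\alpha_0}^{-1}x_{\beta_0}$ and $x_{\alpha_0}^{-1}y_iy_j^{-1}x_{\beta_0}$, which are not in $D$. The norm in (A3) is zero if $i=m+1$. If $m+1\in\alpha$, it equals $\|y_ix_{\alpha_0}u-x_{\alpha_0\cup\{i\}}u\|$, which is less than $\eta$ by \eqref{xy}. This proves the claim.

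Take an admissible tuple of length $n$. For $0\le k\le n$, put $N_k=\binom nk$ and
\[
\sigma_k=\sum_{\#\alpha=k}x_\alpha,\qquad F_k=N_k^{-1/p}\sigma_kf,\qquad H_k=N_k^{-1/q}\sigma_kh,\qquad w=n^{-1/p}\sigma_1 .
\]
By (A1) and \eqref{disj}, $\|F_k\|=\|f\|$ and $\|H_k\|=\|h\|$, and both functions vanish on $K$ if $k\ge1$. We will show that, for fixed $k\ge1$,
\begin{equation}\label{bose}
wF_{k-1}=k^{1/q}F_k+o(1),\qquad \check wH_k=k^{1/q}H_{k-1}+o(1).
\end{equation}
Here and below, $o(1)$ stands for a term whose norm tends to $0$ as $n\to\infty$.

We have
\[
wF_{k-1}=(nN_{k-1})^{-1/p}\sum_{i}\sum_{\#\alpha=k-1}x_ix_\alpha f.
\]
By (A3), the terms with $i\notin\alpha$ add up to $k\sigma_kf$, with an error of norm at most $n2^n\eta=1/n$. Moreover, $k\,(N_k/(nN_{k-1}))^{1/p}\to k^{1/q}$. For each $i$ there are $(k-1)N_{k-1}/n$ terms with $i\in\alpha$, and they have disjoint supports. By the triangle inequality over $i$, their total contribution to $wF_{k-1}$ has norm at most
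\begin{equation}\label{err1}
(k-1)^{1/p}\,n^{1-2/p},
\end{equation}
which tends to $0$ by (c). This gives the first relation in \eqref{bose}. Next,
\[
\check wH_k=n^{-1/p}N_k^{-1/q}\sum_i\sum_{\#\alpha=k}x_i^{-1}x_\alpha h.
\]
By (A3), the terms with $i\in\alpha$ add up to $(n-k+1)\sigma_{k-1}h$, with an error of norm at most $1/n$. Moreover, $(n-k+1)\,n^{-1/p}(N_{k-1}/N_k)^{1/q}\to k^{1/q}$. By (A1) and (A2), Lemma \ref{count} applies to the terms with $i\notin\alpha$. Their contribution therefore has norm at most
\begin{equation}\label{err2}
(2k+1)\,n^{1/q-1/p},
\end{equation}
which also tends to $0$ by (c). Thus \eqref{bose} holds.

Since $[wF_{k-1},H_k]=[F_{k-1},\check wH_k]$, it follows that $[F_k,H_k]=[F_{k-1},H_{k-1}]+o(1)$, and hence that
\[
[F_k,H_k]=[f,h]+o(1).
\]
Let $f'\in\cF$ and $h'\in\cH$. Then $\|wf'\|\le1$ by (A1), and $\|\check wh'\|\le n^{1/q-1/p}$ by (A2). Using \eqref{bal} and \eqref{bose} again, we obtain
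\begin{align*}
\|[f',H_k]\|&=(k+1)^{-1/q}\|[wf',H_{k+1}]\|+o(1)\le(k+1)^{-1/q}+o(1),\\
\|[F_k,h']\|&=k^{-1/q}\|[F_{k-1},\check wh']\|+o(1)=o(1).
\end{align*}
We fix $k\ge1$ with $(k+1)^{-1/q}<\varepsilon$, and take $F=F_k$ and $H=H_k$ with $n$ large.
\end{proof}

In the remaining case the analogous sums behave like an unweighted shift, so the factor $k^{1/q}$ is lost. We make up for this by applying Lemma \ref{FC} to the group $\mathbb Z$ and transferring the result along the shift.

\begin{lemma}\label{ICC}
Suppose that:
\begin{enumerate}
\item[(a)] $G$ is a non-compact IN-group;
\item[(b)] $B$ is compact;
\item[(c)] $p<2$.
\end{enumerate}
Then $(G,p,X)$ has the displacement property.
\end{lemma}

\begin{proof}
We may assume that $B\subset K$, so that $B\subset D$. The group $G/B$ is discrete and infinite. If $aB$ has finitely many conjugates, then $a\in B$ by (b). Thus every nontrivial element of $G/B$ has a centralizer of infinite index. By a theorem of Neumann \cite{Ne}, no group is a finite union of cosets of subgroups of infinite index. Since compact subsets of $G$ have finite image in $G/B$, we obtain the following:
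\begin{enumerate}
\item[($*$)] for each compact $L\subset G$ and each finite $A\subset G\setminus B$ there exists $t\in G\setminus L$ such that $t^{-1}at\notin L$ for all $a\in A$.
\end{enumerate}

Fix $n\geq 1$. In this proof $\alpha$ and $\beta$ denote words, possibly empty, made of distinct letters from $\{1,\dots,n\}$, and $x_\alpha=x_{i_1}\cdots x_{i_k}$ if $\alpha=i_1\dots i_k$. We claim that there are $x_1,\dots,x_n\in G$ such that:
\begin{enumerate}
\item[(B1)] $x_\alpha^{-1}x_\beta\notin D$ whenever $\alpha\ne\beta$;
\item[(B2)] $x_\alpha^{-1}x_ix_j^{-1}x_\beta\notin D$ whenever $i\ne j$, $i\notin\beta$, $j\notin\alpha$, $\alpha$ does not begin with $i$, and $\beta$ does not begin with $j$.
\end{enumerate}
Suppose that $x_1,\dots,x_{m-1}$ have been chosen, and consider the finitely many conditions whose largest letter is $m$, with $t=x_m$ as the unknown. If $m$ occurs once, the condition holds for all $t$ outside a compact set. Otherwise $m$ occurs exactly twice, and the expression has the form $b\,t^{-1}at\,c$, where $a,b,c$ do not involve $t$. Write $\alpha=\alpha_1m\alpha_2$ if $m\in\alpha$, and $\beta=\beta_1m\beta_2$ if $m\in\beta$.
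\begin{itemize}
\item In (B1), $a=x_{\alpha_1}^{-1}x_{\beta_1}$. If $\alpha_1=\beta_1$, the condition reduces to (B1) for $\alpha_2$ and $\beta_2$, and it holds for every $t$. Otherwise $a\notin D$ by (B1).
\item In (B2) with $m$ in both $\alpha$ and $\beta$, we have $a=x_{\alpha_1}^{-1}x_ix_j^{-1}x_{\beta_1}\notin D$ by (B2).
\item In (B2) with $m=i\in\alpha$, the word $\alpha_1$ is not empty, and $a=x_{\alpha_1}^{-1}\notin D$ by (B1). Likewise, $a=x_{\beta_1}\notin D$ if $m=j\in\beta$.
\end{itemize}
Hence ($*$) provides a $t$ satisfying all of these conditions, and the claim follows.

Let $N_k=n(n-1)\cdots(n-k+1)$ be the number of words of length $k$, let $\sigma_k$ be the sum of the $x_\alpha$ over these words, and let $w=n^{-1/p}\sigma_1$. For $f'\in\cF$, $h'\in\cH$ and $0\le k\le n$, put
\[
F_k(f')=N_k^{-1/p}\sigma_kf',\qquad H_k(h')=N_k^{-1/q}\sigma_kh',
\]
and put $H_k(h')=0$ for $k<0$. By (B1), for all scalar sequences $a$ and $b$ supported in $\{0,\dots,n\}$,
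\begin{equation}\label{lp}
\Bigl\|\sum_j a_jF_j(f')\Bigr\|=\|a\|_p\|f'\|,\qquad \Bigl\|\sum_k b_kH_k(h')\Bigr\|=\|b\|_q\|h'\|.
\end{equation}
Furthermore, for fixed $j\ge1$ and $k\ge0$, as $n\to\infty$,
\begin{equation}\label{shift}
wF_{j-1}(f')=F_j(f')+o(1),\qquad \check wH_k(h')=H_{k-1}(h')+o(1).
\end{equation}
Indeed, in $\sigma_1\sigma_{j-1}$ the terms $x_ix_\alpha$ with $i\notin\alpha$ add up to $\sigma_j$, and $N_j/(nN_{j-1})\to1$. The other terms are estimated as in \eqref{err1}. In $\check\sigma_1\sigma_k$ the terms $x_i^{-1}x_\alpha$ such that $\alpha$ begins with $i$ are absent if $k=0$. If $k\ge1$ they add up to $(n-k+1)\sigma_{k-1}$, and $(n-k+1)\,n^{-1/p}(N_{k-1}/N_k)^{1/q}\to1$. By (B1), (B2) and Lemma \ref{count}, the other terms are estimated as in \eqref{err2}.

Repeated use of \eqref{bal} and \eqref{shift} gives
\begin{equation}\label{toep}
[F_j(f'),H_k(h')]=[f',H_{k-j}(h')]+o(1)\quad\forall j,k\ge0 .
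\end{equation}
Let $\mathcal M$ be the set of scalar sequences $\mu=(\mu_l)_{l\in\mathbb Z}$ such that
\begin{equation}\label{M}
\Bigl|\sum_{j,k}a_jb_k\mu_{k-j}\Bigr|\le\|a\|_p\|b\|_q
\end{equation}
for all finitely supported sequences $a$ and $b$ on $\mathbb Z$. These are exactly the convolution kernels of the operators in the unit ball of $CV_p(\mathbb Z)$. We assert that, for every finitely supported sequence $c$ on $\mathbb Z$,
\begin{equation}\label{transfer}
\limsup_{n\to\infty}\Bigl\|\sum_l c_l\,[f',H_l(h')]\Bigr\|\le\sup_{\mu\in\mathcal M}\Bigl|\sum_lc_l\mu_l\Bigr|.
\end{equation}
For each $n$, choose $S_n$ in the unit ball of $CV_p(G,X)$ at which the norm on the left is attained. Pass to a subsequence which realizes the upper limit and along which $\mu_l=\lim\langle S_nf',H_l(h')\rangle$ exists for every $l\in\mathbb Z$. By \eqref{lp} and \eqref{toep}, $\mu$ satisfies \eqref{M} when $a$ and $b$ are supported in the nonnegative integers. Translating $a$ and $b$ simultaneously, we see that $\mu\in\mathcal M$. This proves \eqref{transfer}.

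By Lemma \ref{FC}, $(\mathbb Z,p,\mathbb C)$ has the displacement property. Applying it to the point mass at $0$, we obtain finitely supported $a$ and $b$ with $\|a\|_p\le1$, $\|b\|_q\le1$, and
\begin{equation}\label{ab}
\Bigl|\sum_{j,k}a_jb_k\mu_{k-j}-\mu_0\Bigr|\le\frac\varepsilon2,\qquad\Bigl|\sum_kb_k\mu_k\Bigr|\le\frac\varepsilon2\qquad\forall\mu\in\mathcal M.
\end{equation}
As $\mathcal M$ is translation invariant, we may translate $a$ and $b$ by the same integer and assume that they are supported in the positive integers. For large $n$, define
\[
F=\sum_ja_jF_j(f),\qquad H=\sum_kb_kH_k(h).
\]
These functions vanish on $K$, and $\|F\|\le\|f\|$ and $\|H\|\le\|h\|$ by \eqref{lp}. From \eqref{toep}, \eqref{transfer} and \eqref{ab} we get
\[
\limsup_{n\to\infty}\|[F,H]-[f,h]\|\le\frac\varepsilon2,\qquad\limsup_{n\to\infty}\|[f',H]\|\le\frac\varepsilon2\quad\forall f'\in\cF.
\]
Finally, \eqref{toep} with $j\ge1$ and $k=0$ gives $[F,h']=o(1)$ for $h'\in\cH$. So $F$ and $H$ are as required when $n$ is large enough.
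\end{proof}

We collect the three cases in the form in which they will be used.

\begin{lemma}\label{multi}
Suppose that $G$ is not compact and that $p\ne2$. Let $f_1,\dots,f_m\in L^p$ and $h_1,\dots,h_m\in L^q$, let $\cF\subset L^p$ and $\cH\subset L^q$ be finite, let $K\subset G$ be compact, and let $\varepsilon>0$. Then there exist disjointly supported $F_1,\dots,F_m\in L^p$ and disjointly supported $H_1,\dots,H_m\in L^q$, all vanishing on $K$, such that $\|F_i\|\le\|f_i\|$, $\|H_i\|\le\|h_i\|$, and each of the elements
\[
[F_i,H_i]-[f_i,h_i],\qquad[F_i,H_j]\ \ (i\ne j),\qquad[f',H_i]\ \ (f'\in\cF),\qquad[F_i,h']\ \ (h'\in\cH)
\]
has norm less than $\varepsilon$.
\end{lemma}

\begin{proof}
The map $S\mapsto S^*$ is an isometry of $CV_p(G,X)$ onto $CV_q(G,X^*)$. Hence $(G,p,X)$ has the displacement property if and only if $(G,q,X^*)$ has it. By Lemmas \ref{nonIN}, \ref{FC} and \ref{ICC}, both have it. We apply it successively to the pairs $(f_i,h_i)$. After each step we add $F_i$ to $\cF$, $H_i$ to $\cH$, and their supports to $K$.
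\end{proof}

\begin{lemma}\label{correct}
Suppose that $G$ is not compact and that $p\ne2$. Let $u\in L^p$, $v\in L^q$ and $\omega\in Q$ satisfy $\|\omega-[u,v]\|<\delta$. Then there exist $\tilde u\in L^p$ and $\tilde v\in L^q$ such that
\[
[\tilde u,\tilde v]=\omega,\qquad\|\tilde u-u\|\le\frac{\delta^{1/p}}{1-2^{-1/p}},\qquad\|\tilde v-v\|\le\frac{\delta^{1/q}}{1-2^{-1/q}}.
\]
\end{lemma}

\begin{proof}
There is a finite sum $\sum_{i=1}^m[f_i,h_i]$ within $\delta/4$ of $\omega-[u,v]$ such that $\sum\|f_i\|\|h_i\|<\delta$. After rescaling, $\|f_i\|^p=\|h_i\|^q=\|f_i\|\|h_i\|$. Apply Lemma \ref{multi} with $\cF=\{u\}$, $\cH=\{v\}$ and $\varepsilon=\delta/(4m^2+8m)$, and put $u_1=u+\sum F_i$ and $v_1=v+\sum H_i$. Then
\[
\|u_1-u\|^p<\delta,\qquad\|v_1-v\|^q<\delta,\qquad\|\omega-[u_1,v_1]\|<\delta/2 .
\]
Repeating this with $\delta/2,\delta/4,\dots$ in place of $\delta$, we obtain two Cauchy sequences, and we take $\tilde u$ and $\tilde v$ to be their limits.
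\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $G$ be a locally compact group, let $X$ be a reflexive Banach space, and suppose that:
\begin{enumerate}
\item[(a)] $G$ is not compact;
\item[(b)] $1<p<\infty$ and $p\ne2$.
\end{enumerate}
Then every weak* closed linear subspace $\cS$ of $CV_p(G,X)$ satisfies
\[
\dist(T,\cS)\le3\,r(T,\cS)\quad\forall T\in\cB(L^p(G,X)).
\]
\end{theorem}

\begin{proof}
Put $r=r(T,\cS)$. Let $(u_m)$ and $(v_m)$ be bounded sequences in $L^p$ and $L^q$ such that $[u_m,v_m]$ converges to an element $\omega\in Q$ which annihilates $\cS$. By Lemma \ref{correct}, there are $\tilde u_m$ and $\tilde v_m$ with $[\tilde u_m,\tilde v_m]=\omega$, $\|\tilde u_m-u_m\|\to0$ and $\|\tilde v_m-v_m\|\to0$. By \eqref{HB}, $|\langle T\tilde u_m,\tilde v_m\rangle|\le r\|\tilde u_m\|\|\tilde v_m\|$. Therefore
\begin{equation}\label{asym}
\limsup_{m\to\infty}|\langle Tu_m,v_m\rangle|\le r\,\limsup_{m\to\infty}\|u_m\|\|v_m\|.
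\end{equation}

Since $\cS$ is weak* closed, $\dist(T,\cS)$ is the supremum of $|\langle T,z\rangle|$ over all $z\in L^p\widehat\otimes L^q$ which annihilate $\cS$ and satisfy $\|z\|<1$. Fix such a $z$. As compactly supported functions are dense, we can write $z=\sum_{i=1}^\infty f_i\otimes h_i$, where $f_i$ and $h_i$ have compact support and
\[
\|f_i\|^p=\|h_i\|^q=t_i,\qquad\sum_it_i<1.
\]
For each $m$, apply Lemma \ref{multi} to the first $m$ pairs, with $\cF=\{f_1,\dots,f_m\}$, $\cH=\{h_1,\dots,h_m\}$, $K$ the union of the supports of these functions, and $\varepsilon=m^{-3}$. Denote the resulting functions by $F_i^m$ and $H_i^m$.

Fix $i$ and $\theta=\pm1$. As $m\to\infty$, we have $[f_i+\theta F_i^m,\,h_i-\theta H_i^m]\to0$. By disjointness of the supports,
\[
\|f_i+\theta F_i^m\|\,\|h_i-\theta H_i^m\|\le(2t_i)^{1/p}(2t_i)^{1/q}=2t_i .
\]
The average of $\langle T(f_i+\theta F_i^m),h_i-\theta H_i^m\rangle$ over $\theta=\pm1$ is
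\[
d_i^m=\langle Tf_i,h_i\rangle-\langle TF_i^m,H_i^m\rangle.
\]
Thus \eqref{asym} gives $\limsup_m|d_i^m|\le2rt_i$. Since $|d_i^m|\le2\|T\|t_i$ for all $m\ge i$, we may sum over $i$ to obtain
\begin{equation}\label{two}
\limsup_{m\to\infty}\sum_{i=1}^m|d_i^m|\le2r .
\end{equation}

Next, $\sum_{i=1}^m\langle TF_i^m,H_i^m\rangle$ is the average of $\langle T\sum\theta_iF_i^m,\sum\theta_iH_i^m\rangle$ over all choices of signs $\theta_1,\dots,\theta_m$. Hence, for a suitable choice depending on $m$, the functions $u_m=\sum\theta_iF_i^m$ and $v_m=\sum\theta_iH_i^m$ satisfy
\[
\Bigl|\sum_{i=1}^m\langle TF_i^m,H_i^m\rangle\Bigr|\le|\langle Tu_m,v_m\rangle|.
\]
We have $\|u_m\|\le1$, $\|v_m\|\le1$, and $\|[u_m,v_m]-\sum_{i=1}^m[f_i,h_i]\|\le1/m$. So $[u_m,v_m]$ converges to the class of $z$, and \eqref{asym} yields
\begin{equation}\label{one}
\limsup_{m\to\infty}\Bigl|\sum_{i=1}^m\langle TF_i^m,H_i^m\rangle\Bigr|\le r .
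\end{equation}
Adding \eqref{two} and \eqref{one}, we conclude that $|\langle T,z\rangle|\le3r$.
\end{proof}

\begin{remark}
Neither (a) nor the condition $p\neq2$ can be omitted. Let $X$ be the Hilbert space $\mathbb C^2$. Every vector of $X$ is fixed by a reflection of trace zero. If $G$ is compact, let $P$ be the projection of $L^p$ onto the constant functions given by integration, and let $\cS$ consist of the operators $AP$, where $A$ is a matrix of trace zero. Then $r(P,\cS)=0$, but $P\notin\cS$. If $G=\mathbb Z$ and $p=2$, let $\cS$ consist of the Fourier multipliers whose matrix symbol has trace zero almost everywhere. Then $r(I,\cS)=0$, but $I\notin\cS$.
\end{remark}

For compact groups we use zero products in the Wiener algebra, as in \cite{ABEV,AEV,SS}. Apart from the value of the constant, the next lemma is contained in that work. We include a short proof.

\begin{lemma}\label{fifty}
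Let $\Gamma$ be a group of surjective linear isometries of a complex Banach space $E$, and let $T\in\cB(E)$. Then
\[
\|T-U^{-1}TU\|\le50\,r(T,\Gamma')\quad\forall U\in\Gamma.
\]
If $\Gamma$ is compact in the strong operator topology, then $\dist(T,\Gamma')\le50\,r(T,\Gamma')$.
\end{lemma}

\begin{proof}
Put $r=r(T,\Gamma')$ and $d=\sup_{U\in\Gamma}\|T-U^{-1}TU\|$. Let $a$ be the $2\pi$-periodic function which equals $\max\{0,1-2|t|/\pi\}$ on $[-\pi,\pi]$. Then $a(t)a(t+\pi)=0$ for all $t$, and the Fourier coefficients of $a$ satisfy
\[
a_k=a_{-k}\ge0,\qquad\sum_ka_k=1,\qquad\sum_ka_k^2=\frac16,\qquad a_0=\frac14,\qquad a_1=\frac2{\pi^2}.
\]
Fix $U\in\Gamma$, and put $T_k=U^{-k}TU^k$ and $A_t=\sum_ka_ke^{ikt}U^k$. The operators $A_t$ are contractions which commute with $\Gamma'$, and $A_{t+\pi}A_t=0$. Hence $A_{t+\pi}TA_t=A_{t+\pi}(T-S)A_t$ for all $S\in\Gamma'$, and so $\|A_{t+\pi}TA_t\|\le r$. Averaging over $t$, we obtain
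\[
\Bigl\|\sum_k(-1)^ka_k^2\,T_k\Bigr\|\le r.
\]
Subtracting from this sum its conjugate by $U$, we get $\|\sum_kc_kT_k\|\le2r$, where $c_k=(-1)^k(a_k^2+a_{k-1}^2)$. Observe that
\[
\sum_kc_k=0,\qquad\sum_k|c_k|=\frac13,\qquad c_0=-c_1=\frac1{16}+\frac4{\pi^4}.
\]
Thus the positive $c_k$ with $k\ne0,1$ add up to $\frac16-c_0$, and the negative ones add up to the opposite number. Since $\|T_k-T_l\|\le d$ for all $k$ and $l$, it follows that
\[
c_0\|T_0-T_1\|\le2r+\bigl(\tfrac16-c_0\bigr)d.
\]
Taking the supremum over $U$, we get $(2c_0-\frac16)d\le2r$. As $2c_0-\frac16>0.04$, we have $d\le50r$.

If $\Gamma$ is compact, then the strong integral $\int_\Gamma U^{-1}TU\,dU$ with respect to normalized Haar measure belongs to $\Gamma'$ and lies within $d$ of $T$.
\end{proof}

\begin{corollary}\label{all}
Let $G$ be a locally compact group and let $1<p<\infty$, $p\ne2$. Then $CV_p(G)$ and $PM_p(G)$ are hyperreflexive. Their constants are at most $3$ if $G$ is not compact, and at most $50$ if $G$ is compact.
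\end{corollary}

\begin{proof}
If $G$ is not compact, apply Theorem \ref{main} with $X=\mathbb C$. If $G$ is compact, apply Lemma \ref{fifty} to $\rho(G)$, and use the fact that $PM_p(G)=CV_p(G)$ for amenable groups (see \cite{He} or \cite[Theorem 1.1]{DS}).
\end{proof}

The statement about $PM_p(G)$ can be read as a stability theorem for zero convolution products. Recall that $PM_p(G)$ is the dual of the Fig\`a-Talamanca--Herz algebra $A_p(G)$. The duality is given by $\langle S,h*\check f\rangle=\langle Sf,h\rangle$, where $(h*\check f)(s)=\langle\lambda(s)f,h\rangle$.

\begin{corollary}\label{zp}
Let $G$ be a non-compact locally compact group, let $1<p<\infty$, $p\ne2$, and let $\varepsilon\ge0$. Let $\varphi$ be a bounded bilinear functional on $L^p(G)\times L^q(G)$ such that
\[
h*\check f=0\ \implies\ |\varphi(f,h)|\le\varepsilon\|f\|\|h\|.
\]
Then there exists $\tau\in A_p(G)^*$ such that
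\[
|\varphi(f,h)-\tau(h*\check f)|\le3\varepsilon\|f\|\|h\|\quad\forall f\in L^p(G),\ \forall h\in L^q(G).
\]
\end{corollary}

\begin{proof}
Write $\varphi(f,h)=\langle Tf,h\rangle$ with $T\in\cB(L^p(G))$. By \eqref{HB}, the hypothesis says that $r(T,PM_p(G))\le\varepsilon$. The distance to a weak* closed subspace is attained, so Corollary \ref{all} gives a pseudomeasure within $3\varepsilon$ of $T$.
\end{proof}

\begin{remark}\label{free}
Corollary \ref{all} cannot be deduced from the commutator estimate in Lemma \ref{fifty}. This is shown by a variant of an operator used by Pytlik and Szwarc \cite{PS}. Let $G$ be the free group on generators $g_1,g_2,\dots$, and consider the tree whose edges $\{x,g_ix\}$ are labelled by $i$. Let $T_n\delta_x=\delta_{x'}$ if the first edge $\{x,x'\}$ of the path from $x$ to $e$ has label at most $n$, and let $T_n\delta_x=0$ otherwise. The operators $T_n$ and $\rho(s)T_n\rho(s)^{-1}$ differ only on the path from $e$ to $s^{-1}$, where both act as contractions. So their difference has norm at most $2$. On the other hand, let $f=\sum_{i\le n}\delta_{g_i}$ and $h=\sum_{i\le n}\delta_{g_i^{-1}}$. Then $\langle Sf,\delta_e\rangle=\langle S\delta_e,h\rangle$ for all $S\in CV_p(G)$, whereas $\langle T_nf,\delta_e\rangle=n$ and $T_n\delta_e=0$. Therefore
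\[
\dist(T_n,CV_p(G))\ge\frac n{n^{1/p}+n^{1/q}}\to\infty.
\]
\end{remark}

\section{Inequality \eqref{ISO}}\label{s3}

Let $\Omega$ be a nonempty set and let $1<p<\infty$, $p\ne2$. By the Banach--Lamperti theorem \cite{La}, every surjective linear isometry $U$ of $\ell^p(\Omega)$ maps each point mass $\delta_x$ to a unimodular multiple of a point mass $\delta_{U\cdot x}$. Hence a group $\Gamma$ of such isometries acts on $\Omega$ by permutations. We write $\Gamma_x$ for the stabilizer of $x\in\Omega$ under this action.

\begin{lemma}\label{proper}
Let $\Gamma$ be a group of surjective linear isometries of $\ell^p(\Omega)$, and suppose that the orbit $\Gamma_x\cdot y$ is finite for all $x,y\in\Omega$. Then $\Gamma'$ is hyperreflexive with constant at most $50$.
\end{lemma}

\begin{proof}
Let $G$ be the closure of $\Gamma$ in the group of all surjective linear isometries of $\ell^p(\Omega)$, with the strong operator topology. Then $G'=\Gamma'$. Each stabilizer $G_x$ is open in $G$, so $\Gamma_x$ is dense in it, and the two groups have the same orbits. The isometries which preserve each of these finite orbits form a product of compact groups, and $G_x$ is a closed subgroup of this product. Thus every $G_x$ is compact and open, and $G$ is locally compact. If $G$ is compact, Lemma \ref{fifty} applies. Assume from now on that it is not.

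Let $Z\subset\Omega$ contain exactly one point from each orbit of $G$, and put $X=\ell^p(Z)$. For a finitely supported $f$ on $\Omega$, define a continuous compactly supported function $Jf\colon G\to X$ by
\[
(Jf)(t)=\Delta(t)^{-1/p}\Bigl(|G_z|^{-1/p}\,(tf)(z)\Bigr)_{z\in Z}.
\]
Since $|(tf)(z)|=|f(t^{-1}\cdot z)|$, we have
\[
\|Jf\|^p=\sum_{z\in Z}|G_z|^{-1}\int_G|f(t\cdot z)|^p\,dt=\|f\|^p .
\]
So $J$ extends to an isometry of $\ell^p(\Omega)$ into $L^p(G,X)$. It intertwines the given action of $G$ with the action considered in Section \ref{s2}. Using $q$ and the contragredient action on $\ell^q(\Omega)$, we obtain in the same way an equivariant isometry $J_1\colon\ell^q(\Omega)\to L^q(G,X^*)$. The same computation shows that $\langle Jf,J_1h\rangle=\langle f,h\rangle$. Hence $R=J_1^*$ is an equivariant contraction from $L^p(G,X)$ to $\ell^p(\Omega)$ with $RJ=I$.

It follows that $JG'R\subset CV_p(G,X)$ and $R\,CV_p(G,X)J\subset G'$. For $T\in\cB(\ell^p(\Omega))$, Theorem \ref{main} now gives
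\[
\dist(T,G')\le\dist(JTR,CV_p(G,X))\le3\,r(JTR,CV_p(G,X))\le3\,r(T,G').\qedhere
\]
\end{proof}

\begin{theorem}\label{second}
Let $\Omega$ be a nonempty set, let $1<p<\infty$, $p\ne2$, and let $\Gamma$ be any group of surjective linear isometries of $\ell^p(\Omega)$. Then $\Gamma'$ is hyperreflexive with constant at most $104$.
\end{theorem}

\begin{proof}
Write $x\sim y$ if both $\Gamma_x\cdot y$ and $\Gamma_y\cdot x$ are finite. This means that $\Gamma_x\cap\Gamma_y$ has finite index in both $\Gamma_x$ and $\Gamma_y$. Hence $\sim$ is an equivalence relation, and $\Gamma$ permutes its classes.

Let $S\in\Gamma'$. The number $|\langle S\delta_x,\delta_y\rangle|$ does not change when $(x,y)$ is replaced by $(U\cdot x,U\cdot y)$ with $U\in\Gamma$. Since $S\delta_x\in\ell^p(\Omega)$ and $S^*\delta_y\in\ell^q(\Omega)$, this number is zero unless $x\sim y$. Thus every member of $\Gamma'$ is block diagonal with respect to the classes.

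Fix $T\in\cB(\ell^p(\Omega))$, and put $r=r(T,\Gamma')$. For a class $\omega$, let $T_\omega$ be the compression of $T$ to $\ell^p(\omega)$, and let $\widetilde T$ be the direct sum of all the $T_\omega$. If $P$ is the coordinate projection onto a union of classes, then $(I-P)SP=0$ for all $S\in\Gamma'$, and so $\|(I-P)TP\|\le r$. Let $f$ and $h$ be finitely supported. Form a random union by selecting each class that meets their supports independently with probability $\frac12$. The expectation of $\langle(I-P)TPf,h\rangle$ is then $\frac14\langle(T-\widetilde T)f,h\rangle$. Consequently,
\begin{equation}\label{four}
\|T-\widetilde T\|\le4r .
\end{equation}

Choose one class from each $\Gamma$-orbit of classes. For a chosen class $\omega$, let $\Gamma(\omega)$ be the group of restrictions to $\ell^p(\omega)$ of those $U\in\Gamma$ for which $U\cdot\omega=\omega$. It satisfies the hypothesis of Lemma \ref{proper}. Every member of $\Gamma'$ restricts to a member of $\Gamma(\omega)'$, whence $r(T_\omega,\Gamma(\omega)')\le r$. As $\Gamma(\omega)'$ is weak* closed, there exists $S_\omega\in\Gamma(\omega)'$ with
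\[
\|T_\omega-S_\omega\|\le50r .
\]
Let $S$ be the block diagonal operator whose block on $\ell^p(U\cdot\omega)$ is $US_\omega U^{-1}$, for each chosen $\omega$ and each $U\in\Gamma$. This is well defined because $S_\omega\in\Gamma(\omega)'$. The blocks are uniformly bounded, and $S\in\Gamma'$.

The operator $T_{U\cdot\omega}-UT_\omega U^{-1}$ is a compression of $T-UTU^{-1}$, so its norm is at most $50r$ by Lemma \ref{fifty}. Hence every block of $\widetilde T-S$ has norm at most $100r$. Together with \eqref{four}, this gives $\|T-S\|\le104r$.
\end{proof}

\end{document}
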